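# The entropy of time averaging equals the spectral entropy to within two bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarneri proved that the von Neumann entropy of a quantum state averaged over $T$ time steps is $D\ln T+o(\ln T)$ when its spectral measure is exactly scaling with dimension $D$. We remove the hypothesis and replace the error by an absolute constant. For every spectral measure and every $T$, this entropy is within two bits of the Shannon entropy of the measure at resolution $1/T$. We also construct a time-independent basis that attains the entropy up to a universal constant at all times. We show that the Barbaroux–Germinet–Tcheremchantsev lower bound on transport exponents is attained for every spectral measure. Finally, we obtain the second term of the entropy for measures invariant under $x\mapsto bx$.

## 1. Setting, previous work and results

Let $U$ be a unitary operator on a separable Hilbert space $\mathcal H$, and let $\psi$ be a unit vector. Write $e(x)=e^{2\pi ix}$. The spectral measure $\mu$ on $[0,1)$ is defined by $\langle\psi,U^t\psi\rangle=\int e(tx)\,d\mu(x)$. For integers $T\ge1$ put
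$$\rho_T=\frac1T\sum_{t=0}^{T-1}|U^t\psi\rangle\langle U^t\psi| .$$
We compare three probability vectors:

- $\lambda(T)$, the eigenvalues of $\rho_T$ in decreasing order;
- $m(T)$, the masses $m_J=\mu(J)$ of the $T$ intervals $J=[i/T,(i+1)/T)$;
- $p^B(T)$, the probabilities $p_n=\langle\varphi_n,\rho_T\varphi_n\rangle$ in an orthonormal basis $B=(\varphi_n)_{n\ge1}$.

The Rényi entropy of a probability vector is $H_q(a)=(1-q)^{-1}\ln\sum a_i^q$. Here $H_1=H$ is the Shannon entropy and $H_\infty(a)=-\ln\max a_i$. Put $S_q(T)=H_q(\lambda(T))$, so that $S(T)=S_1(T)$ is the von Neumann entropy of $\rho_T$. The generalized dimensions of $\mu$ are
$$D_q^-=\liminf_{T\to\infty}\frac{H_q(m(T))}{\ln T},\qquad D_q^+=\limsup_{T\to\infty}\frac{H_q(m(T))}{\ln T}.$$
In particular, $D_1^\pm$ are the lower and upper information dimensions.

### Previous results

Guarneri [1] proved that $S(T)\sim D\ln T$ if $\mu$ has local dimension $D$ almost everywhere. For general $\mu$ he obtained
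$$\dim_H^-\mu\le\liminf\frac{S(T)}{\ln T}\le\limsup\frac{S(T)}{\ln T}\le(1-P)\dim_F\mu_c. \tag{1}$$
Here $\dim_H^-$ is the lower Hausdorff dimension, $P$ is the total atomic mass, $\mu_c$ is the continuous part, and $\dim_F$ is a box-counting dimension of measures. The upper bound comes from a fixed basis, which he shows to be optimal up to $o(\ln T)$ in the exactly scaling case. I know of no later improvement of these statements about $S(T)$. The closest related results are as follows.

- **Transport.** Guarneri and Schulz-Baldes [2] bounded upper transport exponents from below by the packing dimension. Barbaroux, Germinet and Tcheremchantsev [3], working in continuous time, improved this: the exponents of the moment of order $s$ are at least $D^\pm_{1/(1+s)}$.
- **Orders $q\ne1$.** The case $q=2$ is the relation between decay of correlations and correlation dimension [4]. Parfenov's trace-ideal criteria for Paley–Wiener embeddings [5] (see also [6]) compare quantities like $\operatorname{Tr}\rho_T^q$ and $\sum m_J^q$ up to constant factors. So for fixed $q\neq1$, boundedness of the error in Theorem 1 should be regarded as known in substance. Such estimates give an entropy error $C/|q-1|$, which says nothing at $q=1$.
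- **Smoothing.** The inequality $S\le W$ in Theorem 2 is of the classical Berezin–Lieb–Wehrl type [7]. Bach [8] gives a version for kernel covariance operators, with error estimates for Lipschitz densities.

### New results

Write $a\prec b$ if, for every $k$, the sum of the $k$ largest entries of $a$ is at most that of $b$. Vectors are padded with zeros when necessary. Let
$$\mathbf g=(\tfrac12,\tfrac14,\tfrac18,\dots),\qquad \mathbf u=(\tfrac14,\tfrac14,\tfrac14,\tfrac14).$$
Both have Shannon entropy $\ln4$, that is, two bits.

**Theorem 1 (two bits).** *For every $\mu$ and every $T\ge1$,*
$$m(T)\otimes\mathbf g\prec\lambda(T),\qquad \lambda(T)\otimes\mathbf u\prec m(T).$$
*Consequently*
$$\boxed{\ |S(T)-H(m(T))|\le\ln4\ }$$
*and, for every $q\in(0,\infty]$,*
$$-\ln4\le S_q(T)-H_q(m(T))\le H_q(\mathbf g)=\frac{\ln(2^q-1)}{q-1},$$
*with the limiting values at $q=1$ and $q=\infty$.*

Neither constant can be smaller than $\ln2$, for any $T\ge2$. To see this, let $\varepsilon\to0$ in $\frac12(\delta_0+\delta_{1/T-\varepsilon})$ and in $\frac12(\delta_{1/T-\varepsilon}+\delta_{1/T})$.

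**Corollary.** *For every $\mu$,*
$$\liminf\frac{S(T)}{\ln T}=D_1^-,\qquad\limsup\frac{S(T)}{\ln T}=D_1^+ .$$
*Thus $S(T)/\ln T$ converges if and only if the information dimension exists. Moreover, $S(T)$ is bounded if and only if $\mu$ is purely atomic and its atomic masses have finite Shannon entropy.*

Section 3 gives a measure for which (1) yields only the trivial bounds $0$ and $1$, while $S(T)=\frac12\ln T+O(1)$.

If the partition is replaced by Fejér smoothing, the best constants can be found exactly. Let
$$F_T(x)=\frac{\sin^2\pi Tx}{T\sin^2\pi x},\qquad W(T)=\ln T-\int_0^1(F_T*\mu)\ln(F_T*\mu)\,dx .$$

**Theorem 2 (sharp form).** *For every $\mu$ and $T$, with $\gamma$ denoting Euler's constant,*
$$0\le W(T)-S(T)\le2\Big(\ln T-\sum_{k=2}^T\frac1k\Big)<2(1-\gamma).$$
*For every $T$, Lebesgue measure gives equality in the first inequality, and a point mass gives equality in the second.*

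The eigenbasis of $\rho_T$ changes with $T$. Nevertheless, one basis is optimal at all times, up to a constant that does not depend on the system.

**Theorem 3 (one basis for all times).** *For every $q_0>0$ there is a constant $C(q_0)$ with the following property. For every $(U,\psi)$ there is an orthonormal basis $B$ of $\mathcal H$ such that*
$$0\le H_q(p^B(T))-S_q(T)\le C(q_0)\qquad\text{for all }T\ge1\text{ and all }q\in[q_0,\infty].$$

For $s>0$ let $M_s^B(T)=\sum_n n^sp^B_n(T)$. The transport exponents $\beta_B^-(s)$ and $\beta_B^+(s)$ are the lower and upper limits of $\ln M_s^B(T)/(s\ln T)$.

**Theorem 4 (slowest possible transport).** *Write $q=1/(1+s)$. Every ordered orthonormal basis $B$ satisfies*
$$M_s^B(T)^{1/s}\ge(1+\ln T)^{-1}e^{S_q(T)}.$$
*For every $(U,\psi)$ there is one ordered orthonormal basis $B$ such that*
$$M_s^B(T)^{1/s}\le C_s(1+\ln T)^2e^{S_q(T)}\qquad\text{for all }s>0,\ T\ge1,$$
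*where $C_s$ depends only on $s$. For this basis, $\beta_B^\pm(s)=D^\pm_{1/(1+s)}$ for all $s>0$.*

The first inequality recovers the bound of [3] in discrete time. The new assertion is that this bound is attained for each individual measure, for all moments at once.

**Theorem 5 (second term).** *Let $b\ge2$ be an integer, and let $\mu$ be invariant under $x\mapsto bx \bmod 1$. Put $h_\mu=\lim_n H(m(b^n))/n$ and $D=h_\mu/\ln b$. Then $S(bT)\ge S(T)+h_\mu$ for all $T$. If*
$$\sup_n\big[H(m(b^n))-nh_\mu\big]<\infty, \tag{2}$$
*then there is a continuous $1$-periodic function $\Phi$ such that*
$$S(T)=D\ln T+\Phi(\log_bT)+o(1).$$
*If (2) fails, then $S(T)-D\ln T\to+\infty$. Condition (2) holds for measures with independent identically distributed digits and for the Thue–Morse measure.*

The bases in Theorems 3 and 4 are constructed from $(U,\psi)$. We make no claim about upper bounds in a prescribed basis, such as the position basis of a Schrödinger operator.

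## 2. Preliminaries

The entropy $H_q$ is nonincreasing in $q$ and additive under $\otimes$. Also, $a\prec b$ implies $H_q(a)\ge H_q(b)$. We use three further standard facts about majorization [9].

**(M1)** The diagonal of a density operator in any orthonormal basis is majorized by its eigenvalues (Schur).

**(M2)** If $a^{(i)}\prec b^{(i)}$ and $(w_i)$ is a probability vector, then $\bigoplus_iw_ia^{(i)}\prec\bigoplus_iw_ib^{(i)}$. Indeed, $a\prec b$ is equivalent to $\sum_j(a_j-t)_+\le\sum_j(b_j-t)_+$ for all $t>0$.

**(M3)** For density matrices $\sigma_i$ we have $\bigoplus_iw_i\lambda(\sigma_i)\prec\lambda(\sum_iw_i\sigma_i)$, where $\lambda(\cdot)$ denotes the eigenvalues. To see this, apply (M1) to the Gram matrix of the eigenvectors of all the $\sigma_i$, scaled by $\sqrt{w_i\lambda_j(\sigma_i)}$.

By (M2), splitting each entry of a probability vector into at most $L$ parts raises $H_q$ by an amount between $0$ and $\ln L$. Passing to the common refinement of two partitions gives
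$$-\ln2\le H_q(m(T'))-H_q(m(T))\le\ln(T'/T+2)\qquad(T\le T'). \tag{3}$$

For a probability measure $\nu$ put
$$v_x=v_x^{(T)}=T^{-1/2}\big(e(tx)\big)_{0\le t<T}\in\mathbb C^T,\qquad\sigma_T(\nu)=\int|v_x\rangle\langle v_x|\,d\nu(x).$$
The matrix $\sigma_T(\mu)$ is the transpose of the Gram matrix of the vectors $T^{-1/2}U^t\psi$. It therefore has the same nonzero eigenvalues as $\rho_T$.

The large sieve inequality of Montgomery and Vaughan [10] states that if the points $x_i$ are pairwise at distance at least $\delta$ modulo $1$, then
$$\sum_i\Big|\sum_{t=0}^{T-1}a_te(tx_i)\Big|^2\le(T+\delta^{-1})\sum_t|a_t|^2 .$$
For $\delta=1/T$ this is the operator inequality $\sum_i|v_{x_i}\rangle\langle v_{x_i}|\le2$.

## 3. Proofs of Theorems 1 and 2

**Lemma 6.** *If $\nu$ is a probability measure on an interval of length $1/T$, then $\mathbf g\prec\lambda(\sigma_T(\nu))$.*

*Proof.* The case $T=1$ is trivial, so let $T\ge2$. Translating $\nu$ conjugates $\sigma_T(\nu)$ by a unitary, so we may take the interval to be $|x|\le1/(2T)$. Multiplying $v_x$ by a phase, we may take its entries to be $T^{-1/2}e(\tau x)$, where $\tau=t-(T-1)/2$.

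It suffices to find, for each $k\ge1$, a subspace of dimension at most $k$ whose squared distance from every such $v_x$ is at most $2^{-k}$. The $k$ largest eigenvalues then sum to at least $1-2^{-k}$.

Write $x=(y-\frac12)/T$ with $0\le y\le1$, and let $\operatorname{sinc}y=\sin(\pi y)/(\pi y)$. The vectors $w_\pm=v_{\pm1/(2T)}$ are orthonormal, and
$$\langle w_-,v_x\rangle=\frac{\sin\pi y}{T\sin(\pi y/T)}\ge\operatorname{sinc}y\ge0,\qquad\langle w_+,v_x\rangle\ge\operatorname{sinc}(1-y)\ge0 .$$

For $k=1$, use the line through $(w_-+w_+)/\sqrt2$. Euler's product gives
$$\operatorname{sinc}y+\operatorname{sinc}(1-y)=\frac{\sin\pi y}{\pi y(1-y)}=\prod_{n\ge1}\Big(1+\frac{y(1-y)}{n(n+1)}\Big)\ge1,$$
so the squared distance is at most $1/2$.

For $k=2$, use the span of $w_-$ and $w_+$. Since $\sum_{n\in\mathbb Z}\operatorname{sinc}^2(y-n)=1$, the squared distance is at most
$$\frac1{\pi^2}\sum_{n\ne0,1}\frac1{(y-n)^2}\le\frac13-\frac1{\pi^2}<\frac14 .$$
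Here the sum is convex in $y$, so it is largest at the endpoints.

For $k\ge3$, use the polynomials in $\tau$ of degree less than $k$. By Taylor's formula and the midpoint inequality for convex functions, the squared distance is at most
$$\frac1T\sum_\tau\frac{(\pi\tau/T)^{2k}}{(k!)^2}\le\int_{-1/2}^{1/2}\frac{(\pi z)^{2k}}{(k!)^2}\,dz=\frac{(\pi/2)^{2k}}{(2k+1)(k!)^2}.$$
This is less than $1/8$ for $k=3$, and it more than halves at each further step. ∎

Let $\mu_J$ be the normalized restriction of $\mu$ to $J$. If $m_J=0$, let $\mu_J$ be any probability measure on $J$.

**Lemma 7.** $\sum_J\sigma_T(\mu_J)\le4$.

*Proof.* Choose arbitrary points $x_i\in[i/T,(i+1)/T)$ for $0\le i<T$, and extend them by $x_{i+T}=x_i+1$. Then $x_{i+2}-x_i>1/T$ for all $i$.

Any $T$ consecutive gaps sum to $1$, so $x_l-x_{l-1}\ge1/T$ for some $l$. The points $x_l,\dots,x_{l+T-1}$ then lie in an interval of length at most $1-1/T$. Split them by the parity of the index. Each class is $1/T$-separated modulo $1$, so the large sieve gives $\sum_{i=0}^{T-1}|v_{x_i}\rangle\langle v_{x_i}|\le4$. Now integrate against the product of the measures $\mu_J$. ∎

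**Proof of Theorem 1.** We have $\sigma_T(\mu)=\sum_Jm_J\sigma_T(\mu_J)$. Lemma 6, (M2) and (M3) give
$$m(T)\otimes\mathbf g\prec\bigoplus_Jm_J\lambda(\sigma_T(\mu_J))\prec\lambda(T).$$

For the second relation, let $\Pi$ project onto eigenvectors for the $\min(k,T)$ largest eigenvalues of $\sigma_T(\mu)$. Put $\theta_J=\operatorname{Tr}\Pi\sigma_T(\mu_J)$. Then $0\le\theta_J\le1$, and $\sum_J\theta_J\le4k$ by Lemma 7. Hence
$$\sum_{j\le k}\lambda_j=\sum_Jm_J\theta_J\le\text{the sum of the $4k$ largest masses }m_J .$$
This is the inequality required for $\lambda(T)\otimes\mathbf u\prec m(T)$ at indices divisible by $4$. Between such indices, the ordered partial sums of $\lambda(T)\otimes\mathbf u$ are linear and those of $m(T)$ are concave. So the inequality holds at all indices.

The entropy bounds follow by applying $H_q$ to the two relations. ∎

**Proof of the Corollary.** The formulas for the limits are immediate. Next, let $J_T(x)$ be the partition interval containing $x$. Then
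$$H(m(T))=\int-\ln\mu(J_T(x))\,d\mu(x)\le\int-\ln\mu(\{x\})\,d\mu(x).$$
By monotone convergence, the left side tends to the right side along $T=2^n$. The right side is finite exactly when $\mu$ is purely atomic with finite entropy. ∎

In particular, the remark in [1] that pure point spectrum implies bounded entropy needs this finiteness condition.

**Example.** For $\mathcal N\subset\mathbb N$, let $\mu_{\mathcal N}$ be the law of $\sum_{n\in\mathcal N}\xi_n2^{-n}$, where the $\xi_n$ are independent fair bits. Its entropy at resolution $2^{-n}$ is $|\mathcal N\cap[1,n]|\ln2$.

Take $\mathcal N=\mathbb N\cap\bigcup_{k\text{ odd}}[k!,(k+1)!)$. The appendix of [1] shows that $\mu_{\mathcal N}$ has Hausdorff dimension $0$ and $\dim_F\mu_{\mathcal N}=1$. So for the continuous measure $\mu=\frac12(\mu_{\mathcal N}+\mu_{\mathbb N\setminus\mathcal N})$, the bounds in (1) are $0$ and $1$.

On the other hand, the entropy of an equal mixture of two distributions exceeds their mean entropy by an amount in $[0,\ln 2]$. Thus $H(m(2^n))=\frac n2\ln2+O(1)$. Theorem 1 and (3) give $S(T)=\frac12\ln T+O(1)$.

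**Proof of Theorem 2.** For each $\theta$, the vectors $v_{\theta+k/T}$, $0\le k<T$, form an orthonormal basis of $\mathbb C^T$. Let $Y_\theta(\sigma)$ be the Shannon entropy of the diagonal of $\sigma$ in this basis. The diagonal entries of $\sigma_T(\mu)$ are $T^{-1}(F_T*\mu)(\theta+k/T)$, so
$$\int_0^1Y_\theta(\sigma_T(\mu))\,d\theta=W(T).$$

The difference $Y_\theta(\sigma)-H(\lambda(\sigma))$ is the relative entropy of $\sigma$ with respect to its diagonal part. Relative entropy is nonnegative and jointly convex [7], so this difference is nonnegative and convex in $\sigma$. This gives the following case of Holevo's bound:
$$0\le Y_\theta(\sigma_T(\mu))-S(T)\le\int Y_\theta(|v_x\rangle\langle v_x|)\,d\mu(x).$$
Integrating over $\theta$, we obtain
$$0\le W(T)-S(T)\le\ln T-\int_0^1F_T\ln F_T\,dx.$$
A point mass gives equality on the right. Lebesgue measure has $W(T)=S(T)=\ln T$.

It remains to evaluate the integral. We have
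$$F_T(x)=\frac{|1-e(Tx)|^2}{T|1-e(x)|^2}=\sum_{|k|<T}\Big(1-\frac{|k|}T\Big)e(kx),\qquad \ln|1-e(x)|^2=-\sum_{k\ne0}\frac{e(kx)}{|k|},$$
the last series converging in $L^2$. Therefore
$$\int_0^1F_T\ln F_T\,dx=-\ln T+2\sum_{k=1}^{T-1}\frac{1-k/T}k=-\ln T+2\sum_{k=2}^T\frac1k .$$
Finally, $\ln T-\sum_{k=2}^T1/k$ increases strictly to $1-\gamma$. ∎

## 4. A sparse basis for an arbitrary measure

Fix $r\in(0,1]$. For an orthonormal basis $B$ write
$$[f]_B=\sum_{\varphi\in B}|\langle\varphi,f\rangle|^r .$$
This quantity is subadditive, also along $L^2$-convergent series. In this section intervals may be of any type, including single points.

**Proposition 8.** *Let $d=\lfloor1/r\rfloor$. There is a constant $A_r$ with the following property. For every probability measure $\mu$ on $[0,1]$, the space $L^2(\mu)$ has an orthonormal basis $B$ such that*
$$[f1_J]_B\le A_r\,\mu(J)^{r/2}$$
*whenever $J=[a,a')\subset[0,1]$ and $f\in C^{d+1}(\bar J)$ satisfies $|J|^i\sup_J|f^{(i)}|\le1$ for $0\le i\le d+1$.*

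Related inequalities for local orthonormal systems are studied in [11]. That work assumes a stability condition for the local function spaces, which fails for polynomials and general measures. We start instead from an unbalanced Haar system (compare [12]) and add vanishing moments one at a time. The idea of adapting the basis to the quantiles of $\mu$ already appears in [1].

### 4.1 The median Haar system

Let $\nu$ be a finite nonzero measure on $[0,1]$. We define *cells* recursively, starting with $[0,1]$. In a cell $Q$, choose a median $z_Q\in Q$, so that
$$Q^-=Q\cap(-\infty,z_Q)\qquad\text{and}\qquad Q^+=Q\cap(z_Q,\infty)$$
both have mass at most $\nu(Q)/2$. Those of $Q^\pm$ that have positive mass are the children of $Q$. Two distinct cells are disjoint or nested. If they are nested, the smaller has at most half the mass of the larger.

For intervals $E<E'$ of positive mass, consider the unit vector
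$$h=\kappa\Big(\frac{1_{E'}}{\nu(E')}-\frac{1_E}{\nu(E)}\Big),\qquad\kappa=\Big(\frac{\nu(E)\nu(E')}{\nu(E)+\nu(E')}\Big)^{1/2}. \tag{4}$$
To each cell $Q$ attach two such *Haar functions*:

- type 1, with $(E,E')=(Q^-,\{z_Q\}\cup Q^+)$;
- type 2, with $(E,E')=(\{z_Q\},Q^+)$.

Omit a function if one of its two sets is null. Write $Q_h$ for the cell of $h$, and $z_h$ for its median.

The Haar functions and the normalized constant form an orthonormal basis of $L^2(\nu)$. Orthogonality is clear. For completeness, note that the constant and the first $n$ generations span the step functions of a partition into points and intervals, each interval having mass at most $2^{-n}\nu([0,1])$. Such step functions approximate the indicator of any interval.

**Lemma 9.** *If $K$ is an interval and $|f|\le1_K$, then*
$$\sum_{h:\ Q_h\not\subset K}|\langle h,f\rangle|^r\le C_r\,\nu(K)^{r/2},$$
*where $C_r$ depends only on $r$.*

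*Proof.* Let $m=\nu(K)$, which we may assume positive. Only cells that meet $K$ contribute. Such a cell, if not contained in $K$, contains a point to the left of $K$ or a point to the right of $K$. Any two cells of the same kind intersect. So the contributing cells lie in two decreasing chains, and the masses at least halve at each step of a chain.

For cells with $\nu(Q)\le2m$, use $|\langle h,f\rangle|\le\nu(Q)^{1/2}$ and sum a geometric series.

Call a cell *large* if $\nu(Q)>2m$. At most one large cell has its median in $K$. Indeed, of any two distinct cells, one does not contain the median of the other. The closed interval between the two medians then contains at least half the mass of that cell. If both cells are large, this mass exceeds $m$, so the medians cannot both lie in $K$. The possible exceptional cell contributes at most $2m^{r/2}$.

For any other large cell $Q$ of a chain, $K\cap Q$ lies in one of $Q^\pm$. Call it $Q^*$. If $\nu(Q^*)=0$, the coefficients vanish. Otherwise $h$ is constant on $Q^*$, with modulus at most $\nu(Q^*)^{-1/2}$. Hence
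$$|\langle h,f\rangle|\le\frac{\min(m,\nu(Q^*))}{\nu(Q^*)^{1/2}}=m^{1/2}\min\Big(\frac m{\nu(Q^*)},\frac{\nu(Q^*)}m\Big)^{1/2}.$$
All later cells of the chain meet $K$, so they lie in $Q^*$. Thus the successive masses $\nu(Q^*)$ at least halve. Summing two geometric series finishes the proof. ∎

### 4.2 Adding vanishing moments

The induction requires a more general setting. An *ordered system* consists of a finite nonzero measure $\nu$ carried by a Borel set $Y\subset[0,1]$, and a measurable family $(\pi_y)_{y\in Y}$ of probability measures on $[0,1]$, such that
$$y<y'\quad\Longrightarrow\quad(\pi_y\otimes\pi_{y'})\{(x,x'):x<x'\}=1 .$$
The basic example is $\pi_y=\delta_y$. Put $Rf(y)=\int f\,d\pi_y$.

For an interval $K$, let $\widehat K$ be the closed convex hull of the supports of the $\pi_y$ with $y\in K\cap Y$. The hulls of disjoint intervals lie in the same order as the intervals and share at most one point. For a polynomial $P$ and a compact interval $I$ put
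$$N_I(P)=\max_{i\ge0}|I|^i\sup_I|P^{(i)}|,\qquad\text{with }0^0=1.$$

**Lemma 10.** *For every integer $d\ge0$ there is a constant $C_{d,r}$ with the following property. For every ordered system, $L^2(\nu)$ has an orthonormal basis $B$ such that*
$$[1_K\,RP]_B\le C_{d,r}\,\nu(K)^{r/2}N_I(P)^r$$
*for all intervals $K$, all compact intervals $I\supset\widehat K$, and all polynomials $P$ of degree at most $d$.*

*Proof.* Put $f=1_KRP$, so that $|f|\le N_I(P)1_K$. Split the median Haar expansion of $f$ into two parts. The *interior part* consists of the terms with $Q_h\subset K$. The *boundary part* consists of the remaining terms, including the constant term. By Lemma 9 and Cauchy–Schwarz, the $r$-th powers of the moduli of the boundary coefficients sum to at most
$$(C_r+1)\,\nu(K)^{r/2}N_I(P)^r. \tag{5}$$
If $d=0$, the interior part vanishes, so the Haar basis works. Now let $d\ge1$ and assume the lemma for $d-1$.

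*Step 1: Haar coefficients are averages of the derivative.* Let $h$ be as in (4). Let $X$ and $X'$ be independent, with laws $\nu(E)^{-1}\int_E\pi_y\,d\nu(y)$ and $\nu(E')^{-1}\int_{E'}\pi_y\,d\nu(y)$. Almost surely $X<X'$, and both lie in $\widehat{Q_h}$. For every polynomial $P$,
$$\langle h,RP\rangle=\kappa\,\mathbb E\big[P(X')-P(X)\big]=\alpha_h\int P'\,d\tilde\pi_h, \tag{6}$$
where
$$\alpha_h=\kappa\,\mathbb E(X'-X),\qquad d\tilde\pi_h(x)=\frac{\mathbb P(X\le x<X')}{\mathbb E(X'-X)}\,dx .$$
Thus $\tilde\pi_h$ is an absolutely continuous probability measure on $\widehat{Q_h}$, and
$$0<\alpha_h^2\le\nu(Q_h)\,|\widehat{Q_h}|^2. \tag{7}$$

*Step 2: the new basis.* Divide the Haar functions into classes $\mathcal G$, according to their type and the integer $j$ for which $2^{-j-1}<\nu(Q_h)\le2^{-j}$. The cells in one class are pairwise disjoint, because distinct nested cells have mass ratio at most $1/2$. For each nonempty class put
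$$\nu_{\mathcal G}=\sum_{h\in\mathcal G}\alpha_h^2\,\delta_{z_h}.$$
This measure is finite by (7). Together with the family $z_h\mapsto\tilde\pi_h$ it forms an ordered system, since the hulls $\widehat{Q_h}$ are ordered and the $\tilde\pi_h$ have no atoms. Denote its averaging operator by $R_{\mathcal G}$.

The map $h\mapsto\alpha_h^{-1}1_{\{z_h\}}$ extends to a unitary from the closed span of $\mathcal G$ onto $L^2(\nu_{\mathcal G})$. Pull back the basis of $L^2(\nu_{\mathcal G})$ given by the induction hypothesis. Let $B$ be the union of these bases over all classes, together with the normalized constant. It is an orthonormal basis of $L^2(\nu)$, and it does not depend on $K$, $I$ or $P$.

*Step 3: the boundary part.* Apply the induction hypothesis to the interval $\{z_h\}$ and the polynomial $1$. It gives $[h]_B\le C_{d-1,r}$ for every Haar function $h$. By subadditivity, the boundary part of $f$ contributes at most $\max(1,C_{d-1,r})$ times the quantity (5).

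*Step 4: the interior part.* Fix a class $\mathcal G$, with index $j$, that has a cell contained in $K$. Then $2^{-j}<2\nu(K)$. Let $K_{\mathcal G}$ be the convex hull of the points $z_h$ with $h\in\mathcal G$ and $Q_h\subset K$.

The cells of $\mathcal G$ are disjoint intervals. So for $h\in\mathcal G$ we have $z_h\in K_{\mathcal G}$ if and only if $Q_h\subset K$. By (6), the unitary of Step 2 maps the interior terms belonging to $\mathcal G$ to the function $1_{K_{\mathcal G}}R_{\mathcal G}P'$.

In the new system, the hull of $K_{\mathcal G}$ lies in $I$. By (7),
$$\nu_{\mathcal G}(K_{\mathcal G})\le2^{-j}\sum_{h\in\mathcal G,\ Q_h\subset K}|\widehat{Q_h}|^2\le2^{-j}|I|^2 .$$
Since $|I|N_I(P')\le N_I(P)$, the induction hypothesis bounds the contribution of $\mathcal G$ by $C_{d-1,r}2^{-jr/2}N_I(P)^r$. Summing over the two types and over all $j$ with $2^{-j}<2\nu(K)$ completes the induction. ∎

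**Proof of Proposition 8.** Take the basis of Lemma 10 for $\nu=\mu$ and $\pi_y=\delta_y$. Divide $J$ into $2^l$ equal half-open intervals $K$. Let $P_l$ be the function that vanishes outside $J$ and equals, on each $K$, the Taylor polynomial of $f$ of degree $d$ at the left endpoint of $K$. Taylor's formula gives
$$|K|^i\sup_K|(f-P_l)^{(i)}|\le2^{-l(d+1)}\qquad(0\le i\le d).$$
Hence $P_l\to f1_J$ uniformly, and $N_{\bar J}(P_0)\le2$. For $l\geq1$, on each $K$ of generation $l$,
$$N_{\bar K}(P_l-P_{l-1})\le2^{d+2}\,2^{-l(d+1)}.$$
Lemma 10 and subadditivity give
$$[f1_J]_B\le C_{d,r}\,2^{(d+2)r}\mu(J)^{r/2}\sum_{l\ge0}2^l\,2^{-l(d+1)r}.$$
The series converges because $(d+1)r>1$. ∎

## 5. Proof of Theorem 3

The lower bound follows from (M1). For the upper bound put $r=\min(q_0,1/2)$. All constants below depend only on $r$.

Identify the cyclic subspace of $\psi$ with $L^2(\mu)$, so that $U^t\psi$ is the function $e(tx)$. Let $(\varphi_n)$ be the basis of Proposition 8. We complete it by any basis of the orthogonal complement, on which $\rho_T$ vanishes, and work in $L^2(\mu)$ from now on.

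Fix $T$, and discard the intervals $J$ with $m_J=0$. Let $x_J$ be the midpoint of $J$. For $k\ge0$ put
$$f_{J,k}=m_J^{-1/2}\big(T(x-x_J)\big)^k1_J,\qquad a_{J,k,n}=|\langle\varphi_n,f_{J,k}\rangle|\le1 .$$
On $J$, the $i$-th derivative of $(T(x-x_J))^k$, multiplied by $|J|^i$, has modulus at most $i!\binom ki2^{i-k}\le2^ii!$. This bound does not depend on $k$, so Proposition 8 applies uniformly. Also, for fixed $k$ the $f_{J,k}$ are orthogonal and have norm at most $1$. Hence there is a constant $A\ge1$ such that
$$\sum_na_{J,k,n}^r\le A,\qquad\sum_Ja_{J,k,n}^2\le1. \tag{8}$$

**Step 1: a diagonal majorant.** Taylor expansion gives
$$e(tx)=\sum_{k\ge0}\frac{(2\pi it/T)^k}{k!}\sum_Je(tx_J)\sqrt{m_J}\,f_{J,k}(x).$$
Put $\omega_k=e^{2\pi}(2\pi)^k/k!$. For $\phi\in L^2(\mu)$ and $0\le t<T$, Cauchy–Schwarz in $k$ gives
$$|\langle\phi,U^t\psi\rangle|^2\le\sum_k\omega_k\Big|\sum_Je(tx_J)\sqrt{m_J}\,\langle\phi,f_{J,k}\rangle\Big|^2 .$$
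Average over $t$. Since the vectors $v_{x_J}$ are orthonormal,
$$\langle\phi,\rho_T\phi\rangle\le\sum_k\omega_k\sum_Jm_J|\langle\phi,f_{J,k}\rangle|^2 .$$
By Cauchy–Schwarz in $n$ and (8),
$$|\langle\phi,f_{J,k}\rangle|^2\le A\sum_na_{J,k,n}^{2-r}|\langle\varphi_n,\phi\rangle|^2 .$$
Therefore
$$\rho_T\le\Delta:=\sum_nw_n|\varphi_n\rangle\langle\varphi_n|,\qquad w_n=A\sum_k\omega_k\sum_Jm_Ja_{J,k,n}^{2-r}. \tag{9}$$

**Step 2: the size of the majorant.** We claim that $\sum_nw_n^q\le C\sum_Jm_J^q$ for $r\le q\le2$.

For $r\le q\le1$, use subadditivity of $x\mapsto x^q$. The claim then follows from (8), the inequality $(2-r)q\ge r$, and the bound $\sum_k\omega_k^q\le\sum_k(\omega_k+\omega_k^r)<\infty$.

For $1<q\le2$, Hölder's inequality and (8) give
$$\Big(\sum_Jm_Ja_{J,k,n}^{2-r}\Big)^q\le\Big(\sum_Jm_J^qa_{J,k,n}^{2-qr}\Big)\Big(\sum_Ja_{J,k,n}^2\Big)^{q-1}\le\sum_Jm_J^qa_{J,k,n}^r .$$
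Sum over $n$ and apply Minkowski's inequality in $k$. This proves the claim.

Write $Z_q=\operatorname{Tr}\rho_T^q$. Theorem 1 gives $\sum_Jm_J^q\le4Z_q$ for $0<q\le2$. Thus
$$\sum_nw_n^q\le C_1Z_q\qquad(r\le q\le2). \tag{10}$$

**Step 3: the orders $r\le q\le2$.** Write $p=p^B(T)$. By (9), $p_n\le w_n$. Sums below are over the indices with $p_n>0$.

Let $r\le q<1$. The function $x^{q-1}$ is operator decreasing, so $(\Delta+\varepsilon)^{q-1}\le(\rho_T+\varepsilon)^{q-1}$ for $\varepsilon>0$. Take the trace against $\rho_T$ and let $\varepsilon\downarrow0$. This gives $\sum p_nw_n^{q-1}\le Z_q$. By Hölder's inequality and (10),
$$\sum p_n^q\le\Big(\sum p_nw_n^{q-1}\Big)^q\Big(\sum w_n^q\Big)^{1-q}\le C_1^{1-q}Z_q .$$

Let $1<q\le2$. The function $x^{q-1}$ is operator increasing, so
$$Z_q\le\sum p_nw_n^{q-1}\le\Big(\sum p_n^q\Big)^{1/q}(C_1Z_q)^{1-1/q}.$$
Hence $Z_q\le C_1^{q-1}\sum p_n^q$.

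In both cases $H_q(p)\le S_q(T)+\ln C_1$. For the order $1$, use $H_1(p)\le H_q(p)$ and let $q\uparrow1$.

**Step 4: the orders $q\ge2$.** If $0\le t\le T/4$ and $x\in J$, then $\operatorname{Re}e(t(x-x_J))\ge2^{-1/2}$. There are at least $T/4$ such integers $t$, so $\langle f_{J,0},\rho_Tf_{J,0}\rangle\ge m_J/8$. By the triangle inequality,
$$\sqrt{m_J/8}\le\|\rho_T^{1/2}f_{J,0}\|\le\sum_na_{J,0,n}\sqrt{p_n}.$$
Since $(2q-2)/(2q-1)\ge r$, Hölder's inequality and (8) give
$$(m_J/8)^q\le\Big(\sum_na_{J,0,n}^2p_n^q\Big)\Big(\sum_na_{J,0,n}^{\frac{2q-2}{2q-1}}\Big)^{2q-1}\le A^{2q}\sum_na_{J,0,n}^2p_n^q .$$
Summing over $J$ yields $\sum_Jm_J^q\le(8A^2)^q\sum_np_n^q$. Using Theorem 1,
$$H_q(p)\le H_q(m(T))+2\ln(8A^2)\le S_q(T)+\ln4+2\ln(8A^2).$$
Letting $q\to\infty$ covers the last case. ∎

## 6. Proof of Theorem 4

Let $q=1/(1+s)$ and $Z_q=\sum_j\lambda_j(T)^q$, so that $e^{sS_q(T)}=Z_q^{1+s}$. We use Arıkan's guessing inequalities [13]:
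$$(1+\ln T)^{-s}e^{sS_q(T)}\le\sum_jj^s\lambda_j(T)\le e^{sS_q(T)}. \tag{11}$$
The first follows from Hölder's inequality in the form $Z_q\le(\sum_j j^s\lambda_j)^q(\sum_{j\le T}1/j)^{1-q}$. The second follows from $j\lambda_j^q\le Z_q$.

For any basis, (M1) gives $\sum_{n>N}p_n\ge\sum_{j>N}\lambda_j$ for every $N$. Summation by parts yields $M_s^B(T)\ge\sum_jj^s\lambda_j(T)$. With (11), this proves the lower bound.

For the upper bound we interleave the eigenbases at dyadic times, a device familiar from universal coding. For $k\ge0$, let $\xi_{k,j}$ be orthonormal eigenvectors of $\rho_{2^k}$ for its nonzero eigenvalues $\lambda_j(2^k)$. Let $(\xi_{-1,j})_{j\ge1}$ be any orthonormal basis of $\mathcal H$.

Give $\xi_{k,j}$ the weight $(k+2)^2j$. The number of pairs $(k,j)$ with weight at most $x$ is at most $x\sum_{i\ge1}i^{-2}<2x$. List the vectors in order of nondecreasing weight and apply Gram–Schmidt, discarding dependent vectors. The result is an orthonormal basis $B=(\varphi_n)$ of $\mathcal H$, independent of $s$ and $T$, such that
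$$\xi_{k,j}\in\operatorname{span}\{\varphi_n:n\le2(k+2)^2j\}.$$

Given $T$, choose $k$ with $T\le2^k<2T$. Then $\rho_T\le2\rho_{2^k}$, so by (11),
$$M_s^B(T)\le2\sum_j\lambda_j(2^k)\big(2(k+2)^2j\big)^s\le2^{1+s}(k+2)^{2s}e^{sS_q(2^k)} .$$
Theorem 1 and (3) give $S_q(2^k)\le S_q(T)+H_q(\mathbf g)+2\ln4$. This proves the upper bound. The formula for $\beta_B^\pm(s)$ follows from the two bounds and Theorem 1. ∎

## 7. Proof of Theorem 5

**Monotonicity.** Let $X$ have law $\mu$ and put $Y=bX\bmod1$, which also has law $\mu$. Let $\eta(y)=(\eta_i(y))_{0\le i<b}$ be the conditional law of the first digit $\lfloor bX\rfloor$ given $Y=y$. Let $\mathcal F_n$ be generated by the first $n$ digits of $Y$. The chain rule gives
$$H(m(b^{n+1}))-H(m(b^n))=\mathbb E\,H\big(\mathbb E[\eta(Y)\mid\mathcal F_n]\big). \tag{12}$$
By martingale convergence, $h_\mu=\int H(\eta(y))\,d\mu(y)$.

Writing $t=t_0+bt_1$ with $0\le t_0<b$ identifies $v_x^{(bT)}$ with $v_x^{(b)}\otimes v_{bx}^{(T)}$. Hence
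$$\sigma_{bT}(\mu)=\int\tau_y\otimes|v_y^{(T)}\rangle\langle v_y^{(T)}|\,d\mu(y),\qquad\tau_y=\sum_{i=0}^{b-1}\eta_i(y)\,|v^{(b)}_{(y+i)/b}\rangle\langle v^{(b)}_{(y+i)/b}| .$$
The $b$ vectors in $\tau_y$ are orthonormal, so $\tau_y$ has entropy $H(\eta(y))$. The second marginal of $\sigma_{bT}(\mu)$ is $\sigma_T(\mu)$.

By the theorem of Lieb and Ruskai [14], the entropy of a bipartite state minus the entropy of its second marginal is a concave function of the state. Therefore
$$S(bT)-S(T)\ge\int H(\eta(y))\,d\mu(y)=h_\mu .$$

Put $G(T)=S(T)-D\ln T$. We have shown that $G(bT)\ge G(T)$. By Theorem 1 and (3),
$$G(T)=H(m(b^n))-nh_\mu+O_b(1)\qquad(b^n\le T\le b^{n+1}).$$
If (2) fails, then $G(b^n)$ is nondecreasing and unbounded, so $G(T)\to\infty$. If (2) holds, then $G$ is bounded above.

**Continuity.** Let $T<T'\le2T$ and $\varepsilon=1-T/T'\le1/2$. Then
$$\rho_{T'}=(1-\varepsilon)\rho_T+\varepsilon\,U^T\rho_{T'-T}U^{-T}.$$
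Concavity of entropy and (M3) give
$$0\le S(T')-(1-\varepsilon)S(T)-\varepsilon S(T'-T)\le H(\varepsilon,1-\varepsilon).$$
By Theorem 1 and (3), $|S(T)-S(T'-T)|\le\ln(1/\varepsilon)+O(1)$. Consequently
$$|G(T')-G(T)|\le C\varepsilon\ln(1/\varepsilon) \tag{13}$$
with an absolute constant $C$.

**Convergence.** Assume (2), and put $G_n(z)=G(\lfloor b^nz\rfloor)$ for $z\in[1,b]$. If $z$ is a $b$-adic rational, then $G_n(z)$ is eventually nondecreasing and bounded above, so it converges.

By (13), $G_n(z)-G_n(z')$ is uniformly small when $|z-z'|$ is small and $n$ is large. Hence $G_n$ converges uniformly on $[1,b]$ to a continuous function. The limit has equal values at $1$ and $b$, because $G_n(b)=G_{n+1}(1)$. Writing it as $\Phi(\log_bz)$ and extending $\Phi$ periodically proves the expansion.

**Examples.** Suppose $\eta$ is Hölder continuous on $[0,1)$. Since $H$ is Hölder continuous on the simplex, the right side of (12) converges to $h_\mu$ exponentially fast. So (2) holds.

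For independent identically distributed digits, $\eta$ is constant. The Thue–Morse measure $\prod_{k\ge0}(1-\cos2\pi2^kx)$ is invariant under doubling and has $\eta(y)=(\sin^2\frac{\pi y}2,\cos^2\frac{\pi y}2)$; see [15]. Both examples therefore satisfy (2). ∎
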